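\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bR}{\mathbf R}

\title{Persistence and non-persistence of normally $AS$ laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger conjectured that a compact invariant lamination is persistent if it satisfies Axiom $A$ and the strong transversality condition in the normal direction. He proved this for $C^1$ bundles over a surface. We prove it in every dimension and every class $C^r$, for all laminations with Lipschitz holonomy, and in particular for all $C^1$ bundles. With no transverse regularity, we show that the lamination persists as an immersed one. The conjecture itself is false: for every $\alpha<1$ we construct a counterexample which is an $\alpha$-H\"older foliation of the $3$-torus by smooth curves.
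\end{abstract}

\section*{}

Two classical theorems describe invariant objects which survive all $C^1$-small perturbations of a diffeomorphism. The first is about orbits. A diffeomorphism is called $AS$ if it satisfies Axiom $A$ and the strong transversality condition.

\begin{theo}[Robbin \cite{Ri}, Robinson \cite{Rs}]\label{RR}
Every $AS$ diffeomorphism of a compact manifold is $C^1$-structurally stable.
\end{theo}

The second is about leaves. Let $r\ge1$ be an integer and let $M$ be a Riemannian manifold. A \emph{compact $C^r$ lamination} $(L,\cL)$ in $M$ is a compact set $L$ covered by compatible charts $\R^d\times T\to L$, whose partial derivatives of order at most $r$ along $\R^d$ exist and are continuous, the first one being injective. A map defined on $L$ is \emph{of class $C^r$} if it is continuous together with its derivatives of order at most $r$ along the leaves. These derivatives define the $C^r$ topology. The map is an \emph{immersion} if its derivative along the leaves is injective, and an \emph{embedding} if the map is moreover injective. We write $\cL_\eta(x)$ for the ball of radius $\eta$ about $x$ in its leaf $\cL_x$.

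Let $f$ be a $C^r$ diffeomorphism of $M$ such that $f(L)=L$ and $f$ permutes the leaves. The lamination is \emph{$C^r$-persistent} if, for every diffeomorphism $g$ which is $C^r$ close to $f$, there is an embedding $h:L\to M$, $C^r$ close to the inclusion, such that $g$ sends $h(\cL_x)$ into $h(\cL_{f(x)})$ for all $x$.

An \emph{$\eta$-pseudo-orbit} will always be a sequence $(x_n)_{n\in\Z}$ in $L$ with $x_{n+1}\in\cL_\eta(f(x_n))$. We call $x_0$ and $x'_0$ \emph{$\eta$-companions} if they extend to $\eta$-pseudo-orbits with $d(x_n,x'_n)<\eta$ for all $n\in\Z$. The map $f$ is \emph{plaque-expansive} if, for small $\eta$, any two $\eta$-companions lie in one small plaque.

\begin{theo}[Hirsch--Pugh--Shub \cite{HPS}]\label{HPS}
If $f$ is $r$-normally hyperbolic and plaque-expansive at a compact lamination, then this lamination is $C^r$-persistent.
\end{theo}

Berger \cite{B1} proposed a common generalization. Let $\Omega$ be the nonwandering set of $f|L$, and let $\Omega(\cL)$ be the union of the leaves which meet it.

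\begin{defi}[\cite{B1}]
The lamination is \emph{normally $AS$} if:
\begin{itemize}
\item $\Omega(\cL)$ is normally hyperbolic, plaque-expansive and locally maximal;
\item the local stable set of any leaf is transverse to the local unstable set of any leaf, and they meet only inside $L$.
\end{itemize}
It is \emph{$r$-normally $AS$} if in addition $\Omega(\cL)$ is $r$-normally hyperbolic.
\end{defi}

\begin{conj}[Berger \cite{B1}]\label{conj}
Every compact lamination which is normally $AS$ is $C^1$-persistent.
\end{conj}

The $C^r$ analogue is Conjecture 3 in the arXiv version of \cite{B3}. The main theorem of \cite{B1}, which is the closest earlier result that we know, treats the case where the leaves are the components of the fibers of a $C^1$ bundle over a surface. Its proof uses compatible invariant foliations, which are constructed there only in dimension two.

We shall need no such foliations, and our dynamical hypothesis involves only the derivative of $f$. Let $N=(TM|L)/T\cL$ be the normal bundle and let $A^n(x):N_x\to N_{f^n(x)}$ be induced by $Tf^n$. Put $A=A^1$ and
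\[\ell_n(x)=\max\big(1,\|Tf^n|T_x\cL\|\big)^r,\qquad n\in\Z.\]

\begin{defi}\label{lin}
The lamination is \emph{linearly $AS_r$} if:
\begin{itemize}
\item[$(i)$] there are a continuous invariant splitting $N|\Omega=N^s\oplus N^u$ and $p\ge1$ such that for all $x\in\Omega$,
\[\|A^p|N^s_x\|\,\ell_{-p}(f^p(x))<\tfrac12,\qquad \|A^{-p}|N^u_x\|\,\ell_p(f^{-p}(x))<\tfrac12;\]
\item[$(ii)$] every vector of $N$ is the sum of a vector with bounded forward orbit and a vector with bounded backward orbit.
\end{itemize}
\end{defi}

Condition $(i)$ is $r$-normal hyperbolicity over $\Omega$. Condition $(ii)$ is the normal version of Ma\~n\'e's characterization of $AS$ diffeomorphisms \cite{Ma}. Every $r$-normally $AS$ lamination is linearly $AS_r$ (Lemma \ref{geom}).

Our second hypothesis concerns the holonomy. Fix a small $\eta_0>0$, and let $\Delta(x,y)$ be the distance from $y\in M$ to the plaque $\cL_{\eta_0}(x)$.

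\begin{defi}
The lamination has \emph{Lipschitz holonomy} if there are $\eta,\Lambda>0$ such that, whenever $x,x'\in L$ are $\eta$-close,
\begin{equation}\label{lip}
\Delta(x,y')\le\Lambda\,\Delta(x,x')\qquad\text{for all }y'\in\cL_\eta(x').
\end{equation}
It has \emph{$\alpha$-H\"older local holonomy} if this holds with $\Delta(x,x')^\alpha$ on the right. The map $f$ is \emph{plaque-Lipschitz} if there are $\eta,\Lambda>0$ such that \eqref{lip} holds whenever $x,x'$ are $\eta$-companions.
\end{defi}

The holonomy is Lipschitz if $L$ is a compact saturated subset of a $C^1$ foliation. By Gronwall's inequality, it is also Lipschitz if $T\cL$ is a Lipschitz plane field. In these cases $f$ is plaque-Lipschitz. A plaque-expansive map is plaque-Lipschitz too, since both sides of \eqref{lip} then vanish on companions.

\begin{theo}[Main result]\label{main}
Let $(L,\cL)$ be a compact $C^r$ lamination which is linearly $AS_r$ for a $C^r$ diffeomorphism $f$. Let $U$ be a neighborhood of $\Omega$ in $L$.
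\begin{enumerate}
\item For every diffeomorphism $g$ which is $C^r$ close to $f$, there are an immersion $h:L\to M$, $C^r$ close to the inclusion, and a homeomorphism $F$ of $L$, $C^r$ close to $f$, such that
\[g\circ h=h\circ F.\]
The point $F(x)$ lies in a small plaque through $f(x)$, and equals $f(x)$ if $x\notin U$.
\item If $f$ is plaque-Lipschitz, then $h$ can be chosen to be an embedding. Thus the lamination is $C^r$-persistent.
\end{enumerate}
\end{theo}

The second assertion contains Theorems \ref{RR} and \ref{HPS}, and its proof uses neither. The first extends the persistence of immersed normally hyperbolic laminations \cite{HPS,B2} beyond normal hyperbolicity. For bundles we obtain the following.

\begin{coro}\label{bundle}
Let $\pi:\hat M\to M$ be a $C^r$ bundle with compact fibers over a manifold of any dimension. Let $\hat f$ be a $C^r$ diffeomorphism which lifts a diffeomorphism $f$ of $M$. Let $K$ be a compact $f$-invariant set such that $\Omega(f|K)$ is hyperbolic, and such that the local stable and unstable manifolds of each $x\in K$ are transverse at $x$. If the bundle is $r$-normally hyperbolic over $\Omega(f|K)$, then the bundle over $K$ is $C^r$-persistent as a lamination.
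\end{coro}

The main theorem of \cite{B1} is the case $r=1$, $\dim M=2$, with two more hypotheses: periodic points are dense in $\Omega(f|K)$, and $K$ contains the intersections of its local stable and unstable manifolds. Taking points as fibers, we see that the $AS$ compact sets of \cite{B1} are structurally stable in every dimension.

\begin{exem}
The product of any $AS$ diffeomorphism of a compact manifold with the identity of another compact manifold has a persistent fibration. For an example with noncompact leaves, take a smooth nonsingular flow on a compact manifold which satisfies Axiom $A$ and strong transversality. Its orbit foliation is persistent for the time-one map.
\end{exem}

The Lipschitz hypothesis cannot be removed, nor replaced by a H\"older one.

\begin{theo}\label{counter}
For all $\alpha\in(0,1)$ and $r\ge1$, there are a $C^\infty$ diffeomorphism $f$ of $\mathbb T^3$ and an invariant foliation $\cL$ by curves, of class $C^\infty$ as a lamination, such that:
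\begin{enumerate}
\item $\cL$ is $r$-normally $AS$, and $\Omega(\cL)$ consists of four circles;
\item the line field $T\cL$ and the local holonomy of $\cL$ are $\alpha$-H\"older;
\item there are a $C^1$ neighborhood $\mathcal V$ of the identity, and diffeomorphisms $g$ arbitrarily $C^\infty$ close to $f$, such that no embedding $h\in\mathcal V$ of $\cL$ satisfies $g(h(\cL_x))\subset h(\cL_{f(x)})$ for all $x$.
\end{enumerate}
In particular, Conjecture \ref{conj} and its $C^r$ analogues are false.
\end{theo}

The obstruction comes from the linking of closed leaves, and it uses nontrivial holonomy. We do not know whether the conjecture holds for all laminations which are merely topological fiber bundles.

Several ideas in the proof of Theorem \ref{main} are classical. Robbin \cite{Ri} introduced the right inverse built with a partition of unity, and the uniform distance between orbits as a tool for injectivity. Smoothing the linearized equation in class $C^1$ is due to Robinson \cite{Rs}; see also \cite{BK}. In recent work on endomorphisms, Tikhomirov \cite{T} glues finite-time solutions into approximate right inverses, and derives injectivity from a normalization in their range. Here we construct an approximate right inverse of finite range in a norm weighted by the dynamics along the leaves (Section \ref{s1}). It still makes sense when $f$ is replaced by the unknown map $F$, and this gives the immersion (Section \ref{s2}). Injectivity is obtained by allowing $F$ to differ from $f$ only very near $\Omega$ (Section \ref{s3}). Theorem \ref{counter} is proved independently in Section \ref{s4}.

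\section{Dynamics on the normal bundle}\label{s1}

We embed $M$ smoothly in some $\R^m$ and use Euclidean distances; the hypotheses do not depend on the metric. Maps defined on $M$ are extended to a neighborhood of $M$ by composing with the nearest point retraction. We identify $N_x$ with the orthogonal complement of $T_x\cL$ in $T_xM$. Let $P_x$ and $Q_x$ be the orthogonal projections of $\R^m$ onto $N_x$ and $T_x\cL$. We extend $A^n(x)$ by zero on $\ker P_x$, so that $A^n(x)=P_{f^n(x)}Df^n(x)$.

\subsection{Dynamics near $\Omega$}

\begin{lemm}\label{geom}
An $r$-normally $AS$ lamination is linearly $AS_r$.
\end{lemm}
\begin{proof}
Let $E^s\oplus T\cL\oplus E^u$ be the splitting over $\Omega\subset\Omega(\cL)$. The images of $E^s$ and $E^u$ in $N$ satisfy $(i)$.

Let $W\supset T_x\cL$ be the tangent space at $x\in L$ to the local stable set of its leaf. The forward orbit of $x$ tends to $\Omega$. For large $n$, the space $Tf^n(W)$ contains no nonzero vector of the unstable cone field defined near $\Omega$. Indeed, the points of a short curve tangent to that cone field are driven away from the plaques of the orbit of $x$. Hence all limits of $Tf^n(W)$ lie in $E^s\oplus T\cL$. The images of these spaces in $N$ then accumulate only on $N^s$, so the vectors of $P_xW$ are contracted.

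The same holds for the unstable set and $f^{-1}$. Transversality at $x$ gives $(ii)$.
\end{proof}

Until the end of the proof of Theorem \ref{main}, the lamination is linearly $AS_r$.

\begin{lemm}\label{near}
\begin{itemize}
\item[(a)] For each neighborhood $U_0$ of $\Omega$ in $L$, there is $n_0$ such that any $n_0$ consecutive points of an orbit in $L$ include a point of $U_0$.
\item[(b)] For each $\epsilon>0$, there are a multiple $q$ of $p$ and an open neighborhood $U_1$ of $\Omega$ in $L$ such that
\[|\nu|\le\epsilon\max(|A^q\nu|,|A^{-q}\nu|)\qquad\text{for all }\nu\in N|U_1.\]
\item[(c)] If $\nu\in N_x$ has a bounded forward orbit, then $|A^n\nu|\,\ell_{-n}(f^n(x))\to0$ as $n\to+\infty$. If it has a bounded backward orbit, the same holds as $n\to-\infty$.
\end{itemize}
\end{lemm}
\begin{proof}
(a) Otherwise, by compactness, some orbit avoids the interior of $U_0$. But its limit set lies in $\Omega$.

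(b) Over $\Omega$, one of the two components of $\nu$ has norm at least $|\nu|/2$. So the maximum is at least a constant times $2^{q/p}|\nu|$. For large $q$ the inequality is strict on the unit vectors over $\Omega$, and it extends to a neighborhood.

(c) Suppose that $\nu_n=A^n\nu$ is nonzero and bounded for $n\ge0$. Apply (b) with $\epsilon=1/2$, and consider $n$ so large that the orbit stays in $U_1$ from time $n$ on. If $|\nu_{n+q}|\ge|\nu_n|$, then (b) gives $|\nu_{n+2q}|\ge2|\nu_{n+q}|$, and by induction the orbit is unbounded. Thus $|\nu_{n+q}|<|\nu_n|$ for all large $n$.

Every limit of $\nu_n/|\nu_n|$ therefore lies over $\Omega$ and has a bounded forward orbit, so it belongs to $N^s$. We have
\begin{equation}\label{sub}
\ell_{i+j}(x)\le\ell_i(x)\,\ell_j(f^i(x)).
\end{equation}
By $(i)$ and continuity, $|\nu_{n+q}|\,\ell_{-q}(f^{n+q}(x))\le|\nu_n|/2$ for all large $n$. We conclude by \eqref{sub}. The backward case is symmetric.
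\end{proof}

\subsection{An approximate right inverse of finite range}

An \emph{operator of range $J$} is a family $\mathbf a=(a_j)_{|j|\le J}$ of continuous fields of $m\times m$ matrices on $L$. It acts on maps $w:L\to\R^m$ by
\[(\mathbf aw)(x)=\sum_ja_j(x)\,w(f^j(x)).\]
Operators form an algebra for the product $(\mathbf{ab})_l(x)=\sum_{i+j=l}a_i(x)b_j(f^i(x))$. All identities between operators below are identities between their coefficients. A matrix field, such as $P$, is an operator of range $0$. We use two norms:
\[\|\mathbf a\|=\sup_x\sum_j|a_j(x)|\,\ell_j(x),\qquad
\|\mathbf a\|'=\sup_y\sum_j|a_j(f^{-j}y)|\,\ell_j(f^{-j}y).\]
Both are submultiplicative by \eqref{sub}. If $\mathbf a$ has range $J$, then $\|\mathbf a\|\le(2J+1)\|\mathbf a\|'$.

For $n\in\Z$, let $\bA^n$ be the operator $w\mapsto(A^nw)\circ f^{-n}$, and put $\bA=\bA^1$. Note that $\bA^0=P$.

\begin{prop}\label{inverse}
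There are operators $\bR_1=P\bR_1P$ and $\bE=P\bE P$ such that
\[(1-\bA)\bR_1=P-\bE\qquad\text{and}\qquad\|\bE\|\le\tfrac14.\]
\end{prop}
\begin{proof}
Let $x\in L$. By $(ii)$, the identity of $N_x$ is the sum of two endomorphisms $\sigma^+$ and $\sigma^-$, whose images consist of vectors with bounded forward and backward orbits respectively. Extend them to continuous fields of endomorphisms of $N$ with $\sigma^++\sigma^-=P$. By Lemma \ref{near}(c), there is $n\ge1$ such that
\[|A^n(y)\sigma^+(y)|\,\ell_{-n}(f^ny)+|A^{-n}(y)\sigma^-(y)|\,\ell_n(f^{-n}y)<\tfrac12\]
at $y=x$, and hence on a neighborhood of $x$.

Cover $L$ by finitely many such neighborhoods, with data $(\sigma_i^\pm,n_i)$, and let $(\theta_i)$ be a subordinate partition of unity. Put
\[\bR_0=\sum_i\Big(\sum_{j=0}^{n_i-1}\bA^j\sigma_i^+-\sum_{j=1}^{n_i}\bA^{-j}\sigma_i^-\Big)\theta_i,\qquad
\bE_0=\sum_i\big(\bA^{n_i}\sigma_i^++\bA^{-n_i}\sigma_i^-\big)\theta_i.\]
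The sums telescope to give $(1-\bA)\bR_0=P-\bE_0$. The choice of the $n_i$ gives $\|\bE_0\|'\le1/2$. Hence
\[\|\bE_0^k\|\le(2k\max_in_i+1)\,2^{-k}\le\tfrac14\]
for large $k$. Take $\bE=\bE_0^k$ and $\bR_1=\bR_0(P+\bE_0+\dots+\bE_0^{k-1})$.
\end{proof}

\section{Persistence of the immersed lamination}\label{s2}

In this section, $\chi:\R^m\to[0,1]$ is any smooth function equal to $1$ near $\Omega$.

\subsection{Sliding along the plaques}

Choose a smooth field $\hat Q$ of orthogonal projections of rank $d$, defined near $L$, with $|\hat Q(x)-Q_x|<1/4$ on $L$. For $x\in L$ and $z\in\R^m$ close to $x$, the implicit function theorem gives a unique point $y=\varpi(x,z)$ of $\cL_{\eta_0}(x)$ such that
\begin{equation}\label{foot}
\hat Q(z)(y-z)=0.
\end{equation}
The map $\varpi$ is of class $C^r$ on the product lamination, and $\varpi(x,\cdot)$ is a local retraction onto the plaque. So $\Pi_x=\partial_z\varpi(x,x)$ is a projection onto $T_x\cL$. For small $v\in\R^m$, put
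\[S(x,v)=\varpi\big(x,x+\chi(x)v\big),\qquad G_g(x,v)=g(x+v)-f(S(x,v)).\]

Let $v:L\to\R^m$ be of class $C^r$ and $C^1$-small. The map $x\mapsto S(x,v(x))$ moves each point slightly in its plaque and is $C^1$ close to the identity. It is therefore a homeomorphism of $L$ whose inverse is of class $C^r$. The same is true of
\[F_v(x)=f\big(S(x,v(x))\big),\]
and $F_v=f$ where $\chi=0$. With $h(x)=x+v(x)$, the equation $g\circ h=h\circ F_v$ becomes
\begin{equation}\label{eq}
v(F_v(x))=G_g(x,v(x)).
\end{equation}
We have $G_f(x,0)=0$ and
\[B(x):=\partial_vG_f(x,0)=Df(x)\big(1-\chi(x)\Pi_x\big).\]
Let $\bB$ be the operator $w\mapsto(Bw)\circ f^{-1}$.

\begin{lemm}\label{R2}
There is an operator $\bR_2$ such that $(1-\bB)\bR_2=1-\bE$ and $P\bR_2=\bR_1$.
\end{lemm}
\begin{proof}
We have $P\bB=\bA=\bA P$. The matrix $B(x)$ sends $\ker P_x$ into $T_{f(x)}\cL$, and it equals $(1-\chi(x))T_xf$ on $T_x\cL$. By Lemma \ref{near}(a), $\bB^{n_0+1}(1-P)=0$ for some $n_0$. The operator $\bD=1-\bE-(1-\bB)\bR_1$ satisfies $P\bD=0$ by Proposition \ref{inverse}. Hence
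\[\bR_2=\bR_1+(1+\bB+\dots+\bB^{n_0})\bD\]
has both properties.
\end{proof}

Let $J$ be the range of $\bR_2$. Let $\bR=(R_j)_{|j|\le J}$ be an operator whose coefficients are restrictions of smooth functions on $\R^m$, and such that
\[\beta:=\|\bR-\bR_2\|\]
is small. In this section we only need $\beta\le1$ and $\|1-(1-\bB)\bR\|\le1/3$. Put $\kappa=1/(6\|\bR_2\|+6)$, so that $\kappa\|\bR\|\le1/6$.

\subsection{The fixed point}

\begin{prop}\label{fixed}
For every $\varepsilon>0$ and every $g$ sufficiently $C^r$ close to $f$, there is a map $u=(v,w):L\to\R^{2m}$ of $C^r$ norm at most $\varepsilon$ which satisfies \eqref{eq} and
\begin{equation}\label{gauge}
v(x)=\kappa\sum_jR_j(x)\,w(F_v^j(x)).
\end{equation}
\end{prop}
\begin{proof}
Given a $C^1$-small map $u=(v,w)$, write $x_j=F_v^j(x)$ and define $\Psi_g(u)=(v^+,w^+)$ by
\begin{align*}
v^+(x)&=\kappa\sum_jR_j(x)\,w(x_j),\\
w^+(x)&=w(x)-\kappa^{-1}\Big(v^+(x)-G_g\big(x_{-1},v^+(x_{-1})\big)\Big).
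\end{align*}
A fixed point of $\Psi_g$ solves \eqref{eq} and \eqref{gauge}. We can write
\[\Psi_g(u)(x)=H_g\big((x_j,u(x_j))_{|j|\le J+1}\big).\]
Here $H_g$ is a $C^r$ function of independent variables $x_j\in L$ and small $u_j=(v_j,w_j)\in\R^{2m}$. It depends continuously on $g$ in the $C^r$ topology. The function $H_f$ vanishes when all the $u_j$ vanish, whatever the $x_j$.

Let $c_j(x)$ be the derivative $\partial_{u_j}H_f$ at $(f^i(x),0)_i$. These are the coefficients of the linear map $(v,w)\mapsto(\kappa\bR w,(1-(1-\bB)\bR)w)$. Therefore
\begin{equation}\label{half}
\sum_j|c_j(x)|\,\ell_j(x)\le\tfrac16+\tfrac13=\tfrac12.
\end{equation}

\paragraph{Contraction in the $C^0$ norm.}
Let $(u_t)$ be a segment of $C^1$-small maps, with velocity $\dot u$. For fixed $x$ and $|j|\le J+1$, the point $x_j$ moves in its leaf with speed $|\dot x_j|\le C\|\dot u\|_{C^0}$. We have
\[\frac d{dt}\Psi_g(u_t)(x)=\sum_j\partial_{u_j}H_g\,\dot u(x_j)+\sum_j\big(\partial_{x_j}H_g+\partial_{u_j}H_g\,Du_t(x_j)\big)\dot x_j.\]
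When $u_t$ is $C^1$-small and $g$ is close to $f$, the derivative $\partial_{u_j}H_g$ is close to $c_j(x)$ and the brackets in the second sum are small. By \eqref{half}, $\Psi_g$ is then $\frac34$-Lipschitz for the $C^0$ norm.

\paragraph{Action on the derivatives.}
Let $\phi_x$ be the local inverse of the map $y\mapsto Q_x(y-x)$ on the plaque of $x$. We represent the $k$-th derivative of $u$ along the leaves by
\[D^ku(x)=D^k(u\circ\phi_x\circ Q_x)(0).\]
This is a symmetric $k$-linear map on $\R^m$, continuous in $x\in L$.

Call a string $(x_j,u_j)_{|j|\le J+1}$ \emph{admissible} if $x_{j+1}=f(S(x_j,v_j))$ for all $j\le J$. Given such a string, choose for each $j$ a germ $\tilde u_j=(\tilde v_j,\tilde w_j)$ on the plaque of $x_j$, with value $u_j$ at $x_j$ and with small first derivative. The relations $y_{j+1}=f(S(y_j,\tilde v_j(y_j)))$ define each $y_j$ as a $C^r$ function of $y_0$ near $x_0$ in its plaque. For $1\le k\le r$, let $\Theta^k_g$ be the $k$-th derivative at $x_0$ of
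\[y_0\mapsto H_g\big((y_j,\tilde u_j(y_j))_j\big).\]
By the rules for differentiating compositions and inverses, $\Theta_g^k$ depends only on $g$, on the string, and on the variables $Y_{j,i}=D^i\tilde u_j(x_j)$ with $1\le i\le k$. It is continuous in all these data, and so are its partial derivatives in the $Y_{j,i}$. We allow $Y_{j,i}$ to be any small symmetric $i$-linear map on $\R^m$, by first restricting it to $T_{x_j}\cL$. By construction, $D^k\Psi_g(u)(x)$ is the value of $\Theta^k_g$ at the $k$-jets of $u$ at the points $F_v^j(x)$.

Suppose that $g=f$, and that all the $u_j$ and all the $Y_{j,i}$ with $i<k$ vanish. The string is then an orbit segment of $f$, and Taylor's formula gives
\[\Theta^k_f=\sum_jc_j(x_0)\,Y_{j,k}\circ(Dy_j)^{\otimes k}.\]
Here $Dy_j=Tf^j|T_{x_0}\cL$ if $k\ge2$. If $k=1$, this equality holds up to $O(\max_i|Y_{i,1}|)$. By \eqref{half}, the derivative of $\Theta^k_f$ in the variables $(Y_{j,k})_j$ at zero has norm at most $1/2$, for the maximum norm over $j$. By continuity and compactness we obtain:
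\begin{itemize}
\item[$(*)$] If $g$ is close to $f$ and all the $u_j$ and $Y_{j,i}$ are small, then $\Theta^k_g$ is $\frac34$-Lipschitz in $(Y_{j,k})_j$.
\end{itemize}

\paragraph{An invariant set.}
Take $\varepsilon_r\le\varepsilon$ small enough for $(*)$ and for the $C^0$ contraction. For $k=r,\dots,1$, choose $\varepsilon_{k-1}\le\varepsilon_k$ with the following property: $|\Theta^k_g|\le\varepsilon_k/4$ whenever the $Y_{j,k}$ vanish, the $u_j$ and the other $Y_{j,i}$ have norm at most $\varepsilon_{k-1}$, and $g$ is close enough to $f$. Require also that $\|\Psi_g(0)\|_{C^0}\le\varepsilon_0/4$. Then $\Psi_g$ preserves the convex set
\[\{u\in C^r:\ \|D^ku\|_{C^0}\le\varepsilon_k\text{ for }0\le k\le r\}.\]

\paragraph{Convergence.}
The maps $u^n=(v^n,w^n)=\Psi_g^n(0)$ converge uniformly. So do the maps $F_{v^n}^j$, by the bound on $\dot x_j$. Suppose that $D^iu^n$ converges uniformly for all $i<k$, where $k\le r$. Put
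\[s=\limsup_{n,n'\to\infty,\ |x-x'|\to0}|D^ku^n(x)-D^ku^{n'}(x')|\le2\varepsilon_k.\]
Property $(*)$ and the uniform continuity of $\Theta^k_g$ give $s\le\frac34s$. Thus $s=0$, and $D^ku^n$ converges uniformly. By induction, $u^n$ converges in $C^r$ to a fixed point.
\end{proof}

\section{Proof of main Theorem \ref{main}}\label{s3}

\subsection{Proof that $h$ is an immersion}

Choose $\chi$ with $L\cap\operatorname{supp}\chi\subset U$. Take $(v,w)$ from Proposition \ref{fixed}, and put $h(x)=x+v(x)$ and $F=F_v$. Then $g\circ h=h\circ F$. The extension of $g$ takes its values in $M$ and $F$ is onto, so $h(L)\subset M$. As $v$ is $C^r$-small, $h$ is an immersion close to the inclusion, and $F$ has the stated properties. This proves the first assertion.

\subsection{Proof that $h$ is an embedding}

Suppose that $f$ is plaque-Lipschitz, with constants $\eta$ and $\Lambda$. The order of the choices matters here, and we use the fact that $\bR_1$ does not depend on $\chi$.

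Put $a=\sup_L|A|$ and choose $\epsilon>0$ such that
\begin{equation}\label{eps}
2\|\bR_1\|(1+a)\Lambda\epsilon\le\tfrac12.
\end{equation}
Take $q$ and $U_1$ from Lemma \ref{near}(b). Then choose $\chi$ with
\[L\cap\operatorname{supp}\chi\subset U\cap U_1\cap f^{-1}(U_1).\]
Let $U_0$ be a compact neighborhood of $\Omega$ in $L$ contained in the interior of $\{\chi=1\}$, and take $n_0$ from Lemma \ref{near}(a). Finally fix $\bR_2$.

Below, $C$ denotes constants which may depend on these choices, but not on $\bR$ or $g$. We write $o(1)$ for quantities which can be made uniformly as small as we wish by taking first $\beta$ small, and then $\varepsilon$ small in Proposition \ref{fixed}.

Suppose that $h(x)=h(x')$. Put $x_n=F^n(x)$ and $x'_n=F^n(x')$. Since $g$ is injective on $M$, we have $h(x_n)=h(x'_n)$ for all $n\in\Z$. Define bounded sequences
\[\xi_n=x'_n-x_n=v(x_n)-v(x'_n),\qquad\nu_n=P_{x_n}\xi_n,\qquad\omega_n=\kappa\big(w(x_n)-w(x'_n)\big).\]
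We write $\|\cdot\|$ for the supremum norm of a sequence. We have $\|\xi\|=o(1)$, and we must show that $\xi=0$.

The plaques are uniformly $C^1$. So for $y\in L$ and $y'\in M$ close to $y$,
\begin{equation}\label{dist}
\Delta(y,y'),\quad|P_y(y'-y)|\quad\text{and}\quad|(1-Q_y)(y'-y)|\quad\text{differ by }o(|y'-y|).
\end{equation}
The points $x_n$ and $x'_n$ are $\eta$-companions. Also, for $y'$ close to $y$, the number $\Delta(y,y')$ does not change when $y$ moves slightly in its plaque. Hence \eqref{lip} and \eqref{dist} give
\begin{equation}\label{hol}
\Delta(y,y')\le\Lambda\|\nu\|+o(1)\|\xi\|
\end{equation}
whenever $y$ and $y'$ are $o(1)$-close to $x_n$ and $x'_n$ in their respective leaves, for some $n$.

\paragraph{First step: the normal part controls $\xi$.} We show that
\begin{equation}\label{one}
\|\xi\|\le C\|\nu\|.
\end{equation}
Fix $n$. Put $z=x_n+\chi(x_n)v(x_n)$ and $y=\varpi(x_n,z)$, and define $z',y'$ from $x'_n$ in the same way. Then $\xi_{n+1}=f(y')-f(y)$ and
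\[z'-z=(1-\chi(x_n))\xi_n+\big(\chi(x'_n)-\chi(x_n)\big)v(x'_n).\]
So $|z'-z|\le2|\xi_n|$, and $z'=z$ if $\chi(x_n)=\chi(x'_n)=1$. By \eqref{foot},
\[\hat Q(z)(y'-y)=\hat Q(z)(z'-z)+\big(\hat Q(z)-\hat Q(z')\big)(y'-z'),\]
which has norm at most $2|z'-z|$. Since $|\hat Q(z)-Q_y|\le1/3$, it follows from \eqref{dist} that $|y'-y|\le4|z'-z|+2\Delta(y,y')$. With \eqref{hol} we get
\[|\xi_{n+1}|\le C|z'-z|+C\|\nu\|+o(1)\|\xi\|.\]
Among any $n_0$ consecutive indices, there is one for which $x_n$ is $o(1)$-close to $U_0$, and there $z'=z$. Iterating the last inequality at most $n_0$ times from such an index gives $\|\xi\|\le C\|\nu\|+o(1)\|\xi\|$. This proves \eqref{one}.

\paragraph{Second step: a consequence of \eqref{gauge}.}
We let operators act on bounded sequences by $(\mathbf a\omega)_n=\sum_ja_j(x_n)\omega_{n+j}$. The norm of this action is at most $\|\mathbf a\|$. For bounded $i$, the point $x_{n+i}$ is $o(1)$-close to $f^i(x_n)$. So the action respects products of the fixed operators $P,\bA,\bB,\bE,\bR_1,\bR_2$, up to errors of norm $o(1)$.

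By \eqref{gauge},
\[\xi_n=(\bR\omega)_n+\kappa\sum_j\big(R_j(x_n)-R_j(x'_n)\big)w(x'_{n+j}).\]
The $R_j$ are Lipschitz and $|w|\le\varepsilon$, so the last sum is $o(1)\|\xi\|$. Thus
\[\xi=\bR_2\omega+o(1)(\|\xi\|+\|\omega\|).\]
Applying $1-\bB$, and using Lemma \ref{R2} and $\|\bE\|\le1/4$, we find $\|\omega\|\le C\|\xi\|$. Applying instead $P$, and then $1-\bA$, we find
\[\nu=\bR_1(P\omega)+o(1)\|\xi\|,\qquad(1-\bA)\nu=(1-\bE)(P\omega)+o(1)\|\xi\|.\]
Consequently
\begin{equation}\label{two}
\|\nu\|\le2\|\bR_1\|\,\|(1-\bA)\nu\|+o(1)\|\xi\|.
\end{equation}

\paragraph{Third step: $\nu$ is almost an orbit of $A$.} We show that
\begin{equation}\label{three}
\|(1-\bA)\nu\|\le(1+a)\Lambda\epsilon\|\nu\|+o(1)\|\xi\|.
\end{equation}
It suffices to bound $|\nu_{n+1}-A(x_n)\nu_n|$ for each $n$. If $\chi(x_n)=\chi(x'_n)=0$, then $x_{n+1}=f(x_n)$ and $x'_{n+1}=f(x'_n)$, and this quantity is $o(1)\|\xi\|$.

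Otherwise $x_n$ is $o(1)$-close to $L\cap\operatorname{supp}\chi$, so both $x_n$ and $x_{n+1}$ lie in $U_1$. Let $i\in\{n,n+1\}$. The points $f^{\pm q}(x_i)$ and $f^{\pm q}(x'_i)$ are $o(1)$-close to $x_{i\pm q}$ and $x'_{i\pm q}$ in their leaves. By \eqref{dist} and \eqref{hol},
\[|A^{\pm q}(x_i)\nu_i|=\Delta\big(f^{\pm q}(x_i),f^{\pm q}(x'_i)\big)+o(1)\|\xi\|\le\Lambda\|\nu\|+o(1)\|\xi\|.\]
Lemma \ref{near}(b) gives $|\nu_i|\le\epsilon\Lambda\|\nu\|+o(1)\|\xi\|$ for both values of $i$. This proves \eqref{three}.

\paragraph{Conclusion.}
Inequalities \eqref{eps}, \eqref{two} and \eqref{three} give $\|\nu\|=o(1)\|\xi\|$. By \eqref{one}, $\xi=0$ once $\beta$ and then $\varepsilon$ are small enough. So $h$ is injective, and Theorem \ref{main} is proved.\qed

\begin{proof}[Proof of Corollary \ref{bundle}]
The set $L=\pi^{-1}(K)$ is a compact saturated subset of a $C^1$ foliation, so its holonomy is Lipschitz. The nonwandering set of $\hat f|L$ lies in $\pi^{-1}(\Omega(f|K))$, which gives $(i)$. The map $T\pi$ conjugates the normal cocycle to the pullback of $Tf$. Vectors tangent to a stable manifold are contracted by $Tf$, and vectors tangent to an unstable manifold are contracted by $Tf^{-1}$. So transversality gives $(ii)$, and Theorem \ref{main} applies.
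\end{proof}

\section{Proof of Theorem \ref{counter}}\label{s4}

The notation of this section is independent of the previous ones. We construct a fine grid of closed leaves which pass near a circle of saddle type, in such a way that neighboring leaves are linked. After a perturbation, two linked leaves must have almost the same stable coordinate or almost the same unstable coordinate. This flattens the grid.

\subsection{The dynamics}

Let $\mathbb S=\R/\Z$. Let $I_1\subset\mathbb S$ be a closed arc, and let $I_0$ be a closed arc in its interior. Choose a smooth vector field $\vartheta$ on $\mathbb S$ which vanishes exactly on $I_1$ and at two other points $c_-,c_+$, and which satisfies
\[\vartheta\ge0\text{ near }I_1,\qquad\vartheta'(c_-)=-\vartheta'(c_+)=\gamma>0,\qquad|\vartheta'|\le\frac1{2r}.\]
Let $\rho$ be its time-one map. Choose a smooth function $\tau:\mathbb S\to(0,1]$ such that
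\[\tau=1\text{ outside }I_1,\qquad\tau=\tau_0:=(1-\alpha)\gamma/5\text{ near }I_0.\]
Since $\rho$ is the identity on $I_1$, we have $\tau\circ\rho=\tau$ and $r|\log\rho'|<\tau$.

Let $\mathbb P=\R\cup\{\infty\}$ be the projective line, with angle coordinate $\arctan$. On the torus $M=\mathbb S\times\mathbb P\times\mathbb P$, define
\[f(c,x,y)=\big(\rho(c),\,e^{-\tau(c)}x,\,e^{\tau(c)}y\big).\]

Write $x^t=\operatorname{sign}(x)|x|^t$ and $\infty^t=\infty$. The circles $c\mapsto(c,x^{\tau(c)},y^{\tau(c)})$ form an $f$-invariant foliation $\cL^0$, which is $C^\infty$ as a lamination. Its holonomy from $c$ to $c'$ raises each coordinate to the power $\tau(c')/\tau(c)$. Its slope in the $x$ direction is $(\tau'/\tau)\,x\log|x|$. The same formulas hold for $y$, and in the charts $1/x$ and $1/y$. So the tangent field of $\cL^0$ is $\alpha$-H\"older, and its holonomies are uniformly $\alpha$-H\"older for $|c-c'|$ small.

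On $\mathbb S\times(0,\infty)^2$ we use coordinates $(c,X,Y)$, where $x=e^{-\tau(c)X}$ and $y=e^{-\tau(c)Y}$. There $(X,Y)$ is constant on the leaves of $\cL^0$, and
\[f(c,X,Y)=(\rho(c),X+1,Y-1).\]

\subsection{The foliation}

For $k\ge1$, let $V_k$ be the set of points of $k^{-1}\Z^2$ in $(0,1)^2$. Join two of them by an edge if they differ by $\pm(1,0)/k$, $\pm(0,1)/k$ or $\pm(1,1)/k$. For $k\ge3$ this triangulates the square $[1/k,1-1/k]^2$, with fewer than $2k^2$ triangles.

\begin{lemm}\label{braid}
There are smooth vector fields $Z_k(c,z)$ in the variable $z\in[0,1]^2$, depending on the time $c$ and compactly supported in the interior of $I_0\times[0,1]^2$, such that:
\begin{itemize}
\item[(a)] $|\partial_c^a\partial_z^bZ_k|\le C_{a,b}\,k^{b-1}$, with constants independent of $k$;
\item[(b)] the trajectory $z_p(c)$, $c\in I_0$, starting at any $p\in V_k$ is a loop;
\item[(c)] for every edge $pq$, the loop $z_p-z_q$ winds once around $0$.
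\end{itemize}
\end{lemm}
\begin{proof}
We work with the lattice $\Z^2$ and then rescale by $1/k$. Surround each edge by a thin ellipse which contains no other vertex. In this ellipse take a compactly supported flow which makes the two ends of the edge perform one full turn around each other. Use translates of the same flow for parallel edges.

Sort the edges into twelve classes, according to their direction and to their origin modulo $2\Z^2$. The ellipses of one class are disjoint. Run the twelve classes during twelve disjoint subintervals of $I_0$, with smooth time cutoffs. This gives (a) and (b).

Let $pq$ be an edge. During the interval of its own class, $z_p-z_q$ winds once. During any other interval, each of the two points is either at rest or describes a loop in an ellipse, and these two convex sets (points or ellipses) are disjoint. The winding number is then zero. This gives (c).
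\end{proof}

Put $k_n=\lceil e^{\gamma n/5}\rceil$. For each $(i,j)\in\Z^2$ with $n:=i+j\ge1$, consider the \emph{box}
\[c\in I_0,\qquad(X,Y)\in[i,i+1]\times[j,j+1].\]
In this box we replace $\cL^0$ by the integral curves of $\partial_c+Z_{k_n}(c,X-i,Y-j)$. Let $\cL$ be the resulting partition of $M$ into curves. It is $f$-invariant, because over $I_0$ the map $f$ is the translation by $(0,1,-1)$, which preserves $i+j$.

\paragraph{Regularity of $\cL$.}
We only have to consider $c,c'$ near $I_0$, where $\tau=\tau_0$. We work in angle coordinates on $\mathbb P\times\mathbb P$. Let $\phi_{c,c'}$ be the holonomy from $c$ to $c'$. The displacement $\phi_{c,c'}-\mathrm{id}$ and the slope of $\cL$ vanish outside the boxes and near their lateral boundaries.

The function $\theta(X)=\arctan e^{-\tau_0X}$ has a first derivative comparable to $e^{-\tau_0|X|}$ in absolute value, and its higher derivatives are $O(e^{-\tau_0|X|})$. By Lemma \ref{braid}(a), on the box $(i,j)$ the displacement and each of its derivatives in $c'$ are
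\[O\big(k_n^{-1}e^{-\tau_0\min(|i|,|j|)}\big).\]
This tends to $0$ as $(i,j)\to\infty$ with $i+j\ge1$. So these functions are continuous everywhere, and $\cL$ is a $C^\infty$ lamination.

In the coordinates $(c,X,Y)$, the displacement and the slope are Lipschitz on each box with a uniform constant, by (a) and Gronwall's inequality. Since $\big||i|-|j|\big|\le n$, their Lipschitz constants in angle coordinates are $O(e^{\tau_0n})$. Their size is $O(k_n^{-1})$. So their $\alpha$-H\"older constants on the box are
\[O\big(k_n^{\alpha-1}e^{\alpha\tau_0n}\big)=O(1),\]
by the choice of $\tau_0$. As these functions vanish between the boxes, they are globally $\alpha$-H\"older. This proves the second assertion of Theorem \ref{counter}.

\paragraph{Proof that $\cL$ is $r$-normally $AS$.}
Along an orbit, $|x|$ decreases strictly unless $x\in\{0,\infty\}$, and $|y|$ increases strictly unless $y\in\{0,\infty\}$. So $\Omega$ lies in the four circles $\mathbb S\times\{0,\infty\}^2$. Each of them is a leaf and contains fixed points, so their union is $\Omega(\cL)$. It is locally maximal. It is plaque-expansive, being a finite union of compact leaves. The normal multipliers are $e^{\pm\tau}$ and $r|\log\rho'|<\tau$, so it is $r$-normally hyperbolic.

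The local stable set of a leaf is an open piece of a manifold $\mathbb S\times W_1\times W_2$. Here $W_1$ is $\{\infty\}$ or its complement, and $W_2$ is $\{0\}$ or its complement. For unstable sets, the roles of $0$ and $\infty$ are exchanged. Any manifold of the first kind is transverse to any manifold of the second kind. Their intersections lie in $L$, since $L=M$. This proves the first assertion.

\subsection{The obstruction to persistence}

Let $\psi\ge0$ be a smooth function on $\mathbb S$, positive on $I_1$ and supported in a small neighborhood of $I_1$. For $t>0$, the field $\vartheta+t\psi$ vanishes only at $c_\pm$, and it equals $\vartheta$ near these points. Let $\tilde\rho$ be its time-one map, and put
\[g(c,x,y)=\big(\tilde\rho(c),\,e^{-\tau(c)}x,\,e^{\tau(c)}y\big).\]
The map $g$ tends to $f$ in the $C^\infty$ topology as $t\to0$. We fix any $t>0$.

Suppose that $h$ is an embedding of $\cL$ such that $g(h(\cL_z))\subset h(\cL_{f(z)})$ for all $z\in M$. Suppose also that $h$ lies in a small $C^1$ neighborhood $\mathcal V$ of the identity, which will not depend on $t$. Below, $C$ denotes constants independent of $n$.

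Sliding each point $z$ along its leaf until its first coordinate equals that of $h(z)$ defines a homeomorphism of $M$. It is close to the identity and preserves every leaf. Composing $h$ with its inverse, we may assume that
\[h(c,x,y)=(c,h_c(x,y)).\]
If $\mathcal V$ is small enough, then the images of the leaves have uniformly bounded slope, and each $h_c$ moves the points of $[-2,3]^2$ by less than $1/100$.

Let $n$ be large. For $p\in V_{k_n}$, let $\Gamma_p$ be the closed leaf given by the loop $z_p$ in the box $(0,n)$. Then $f^n(\Gamma_p)$ is the closed leaf given by $z_p$ in the box $(n,0)$. Both lie in $\mathbb S\times[0,1]^2$. Write
\[h(\Gamma_p)=\{(c,x_p(c),y_p(c))\},\qquad h(f^n(\Gamma_p))=\{(c,\bar x_p(c),\bar y_p(c))\}.\]
These four functions of $c\in\mathbb S$ are bounded by $2$ and are $C$-Lipschitz. Since $g^n$ sends the first circle into the second,
\begin{equation}\label{factor}
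\bar y_p(\tilde\rho^n(c))=\exp\Big(\sum_{l=0}^{n-1}\tau(\tilde\rho^l(c))\Big)\,y_p(c).
\end{equation}

\begin{lemm}\label{wind}
For every edge $pq$, the following loop winds once around $0$:
\[\lambda(c)=\big(x_p(c)-x_q(c),\ \bar y_p(\tilde\rho^n(c))-\bar y_q(\tilde\rho^n(c))\big).\]
\end{lemm}
\begin{proof}
Let $a(c)$ and $b(c)$ be the $(x,y)$ coordinates of $\Gamma_p$ and $\Gamma_q$. Each coordinate of $a-b$ has the sign opposite to that of the same coordinate of $z_p-z_q$. By Lemma \ref{braid}(c), $a-b$ winds once around $0$.

For $s\in[0,1]$, put
\[a_s=b+\Big(1-s+\frac s{|a-b|}\Big)(a-b).\]
This point lies in $[-2,3]^2$ and differs from $b$. As $h_c$ is injective, the loops $h_c(a_s(c))-h_c(b(c))$ avoid $0$, so they all have the same winding number. For $s=1$, the loop is within $1/50$ of the unit vector $a_1-b$, so it winds once. For $s=0$, it is $(x_p-x_q,y_p-y_q)$. By \eqref{factor}, $\lambda$ is obtained from this loop by multiplying its second coordinate by a positive function.
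\end{proof}

Put $\delta_n=e^{-\gamma n/2}$. Let $I^-$ be the closed arc of radius $\delta_n$ about the source $c_-$, and let $I^+$ be the closure of its complement. Under the flow of $\vartheta+t\psi$, the ends of $I^+$ leave a fixed neighborhood of $c_-$ at time $n/2+O(1)$. After a bounded time they enter a fixed neighborhood of $c_+$, and then they approach $c_+$ at the exponential rate $\gamma$. Hence $\tilde\rho^n(I^+)$ is an arc around $c_+$ of length at most $C\delta_n$.

Let $c_n$ be a common end of $I^-$ and $I^+$. Define
\[\Phi_n(p)=\big(x_p(c_n),\ \bar y_p(\tilde\rho^n(c_n))\big),\qquad p\in V_{k_n},\]
and extend $\Phi_n$ affinely to each triangle.

\begin{lemm}\label{flat}
The area of the image of $\Phi_n$ tends to $0$ as $n\to\infty$.
\end{lemm}
\begin{proof}
Let $pq$ be an edge, and let $\lambda$ be the loop of Lemma \ref{wind}. Its first coordinate varies by at most $C\delta_n$ on $I^-$, and its second coordinate varies by at most $C\delta_n$ on $I^+$.

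Suppose that both coordinates of $\lambda(c_n)=\Phi_n(p)-\Phi_n(q)$ exceed $C\delta_n$ in absolute value. Then for every $c$, at least one coordinate of $\lambda(c)$ has the same sign as at $c_n$. So $\lambda$ avoids the ray opposite to $\lambda(c_n)$, contrary to Lemma \ref{wind}.

Thus the image of each edge is horizontal or vertical up to an error $C\delta_n$. In each triangle, two edges are of the same kind. The image of the triangle then lies in a horizontal or vertical strip of width $2C\delta_n$. It also lies in $[-2,2]^2$. So the total area is $O(k_n^2\delta_n)=O(e^{-\gamma n/10})$.
\end{proof}

\paragraph{Conclusion.}
For large $n$, the points $c_n$ and $\tilde\rho^n(c_n)$ lie outside $I_1$, where $\tau=1$. Let $p=(X,Y)\in V_{k_n}$. The $x$ coordinate of $\Gamma_p$ at $c_n$ is $e^{-X}$, and the $y$ coordinate of $f^n(\Gamma_p)$ at $\tilde\rho^n(c_n)$ is $e^{-Y}$. So each coordinate of $\Phi_n(p)$ is within $1/100$ of the same coordinate of
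\[E(X,Y)=(e^{-X},e^{-Y}).\]
For large $n$, each coordinate of $\Phi_n-E$ is therefore smaller than $1/50$ in absolute value on $[1/4,3/4]^2$. The map $E$ is a homeomorphism from this square onto $[e^{-3/4},e^{-1/4}]^2$, and
\[e^{-3/4}+\tfrac1{50}<\tfrac12<\tfrac34<e^{-1/4}-\tfrac1{50}.\]
By homotopy invariance of the degree, the image of $\Phi_n$ contains $[1/2,3/4]^2$. This contradicts Lemma \ref{flat}, and Theorem \ref{counter} is proved.\qed

\begin{thebibliography}{HPS}
\bibitem[B1]{B1} P. Berger, \emph{Persistent bundles over a two dimensional compact set}, arXiv:0901.2079.
\bibitem[B2]{B2} P. Berger, \emph{Persistence of laminations}, arXiv:0807.4952.
\bibitem[B3]{B3} P. Berger, \emph{Persistence of stratifications of normally expanded laminations}, M\'em. Soc. Math. Fr. 134 (2013); arXiv:0710.5181.
\bibitem[BK]{BK} P. Berger and A. Kocsard, \emph{Structural stability of the inverse limit of endomorphisms}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1227--1253.
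\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{Characterizations of AS diffeomorphisms}, in Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977, 389--394.
\bibitem[Ri]{Ri} J. Robbin, \emph{A structural stability theorem}, Ann. of Math. 94 (1971), 447--493.
\bibitem[Rs]{Rs} C. Robinson, \emph{Structural stability of $C^1$ diffeomorphisms}, J. Differential Equations 22 (1976), 28--73.
\bibitem[T]{T} S. Tikhomirov, \emph{Structural stability of endomorphisms: generalized hyperbolicity approach}, arXiv:2612.33691.
\end{thebibliography}

\end{document}
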